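\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\PP{\mathbf P}
\newcommand\cE{\mathcal E}
\newcommand\FC{\mathrm{FC}}
\newcommand\dd{\,\mathrm d}
\newcommand\La{\Lambda}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\si{\sigma}
\renewcommand\phi{\varphi}

\begin{document}

\title[A Short Proof of Number Rigidity]{A Short Proof of the Number Rigidity of the Stochastic Airy Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gaudreau Lamarre, Ghosal, Li and Liao that the spectrum of the stochastic Airy operator is number rigid for all $\beta>0$, all Dirichlet and Robin boundary conditions, and all Borel sets that are bounded above. The min-max principle shows that certain explicit linear statistics are Lipschitz functions of the noise with vanishing Lipschitz constants, and Gaussian concentration does the rest. No Feynman-Kac formula, local time, or moment estimate is needed.
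\end{abstract}

\maketitle

\section{Introduction}

Let $\beta>0$ and let $W$ be a standard Brownian motion. The stochastic Airy operator is the random Schr\"odinger operator
\[
H_{\beta,w}=-\frac{\mathrm d^2}{\mathrm dx^2}+x+\frac2{\sqrt\beta}W'(x)
\]
on the half line, with the Robin condition $\phi'(0)=w\phi(0)$ if $w\in\R$ and the Dirichlet condition $\phi(0)=0$ if $w=\infty$. It was proposed in \cite{ES} as a model for the soft edge of random matrices. Its eigenvalues describe the edge limit of the Gaussian $\beta$-ensembles \cite{RRV} and of their rank-one perturbations \cite{BV}.

A point process is called number rigid \cite{GP} when the points outside any bounded Borel set determine how many points lie inside. Gaudreau Lamarre, Ghosal, Li and Liao \cite{GGLL} proved that the spectrum of $H_{\beta,w}$ has this property for every $\beta$ and $w$, even for sets that are only bounded above. The purpose of this paper is to give a simpler proof of their theorem, which is restated as Theorem \ref{Theorem: Main} below.

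The idea is to regard a linear statistic as a function of the noise and to estimate its gradient. For the Riesz mean $\sum_k(1-\La_k/s)_+$ of the eigenvalues, the gradient is a constant multiple of
\[
\frac1s\sum_{\La_k\le s}\psi_k(x)^2,
\]
where the $\psi_k$ are the normalized eigenfunctions. This function has height $O(s^{-1/2})$ and mass $O(s^{1/2})$. The gradients at $s=4,4^2,\dots,4^n$ are therefore bounded and nearly orthogonal in $L^2$, so their average has norm $O(n^{-1/2})$. By Gaussian concentration, the average of the corresponding Riesz means is asymptotically deterministic. Each fixed eigenvalue contributes $1+o(1)$ to that average, and rigidity follows.

\subsection{Previous Results}

For $\beta=2$ and $w=\infty$ the spectrum is determinantal, and its rigidity is due to Bufetov \cite{B}. The general case was settled in \cite{GGLL} by the semigroup method of \cite{GGL}. That proof starts from a Feynman-Kac formula for $\mathrm{Tr}[\mathrm e^{-tH_{\beta,w}}]$. It uses estimates on the local times of reflected Brownian bridges to show that these traces have bounded variance and decorrelate as $t\to0$, and then averages them along a sparse sequence, as in Holroyd and Soo \cite{HS}. The method has since been extended to the multivariate stochastic Airy operator \cite{GL1} and used to recover parameters from the spectrum \cite{GL2}, and sharp covariance bounds for such traces on the whole space were obtained in \cite{DGL}. All of these works rest on Feynman-Kac formulas. In a different direction, Djellouli \cite{D} recently gave a pathwise criterion for rigidity, which requires the total displacement of the first $n$ eigenvalues to be negligible compared with the $n$th unperturbed eigenvalue. It is applied there to operators whose eigenvalues grow superlinearly, which is not the case for $H_{\beta,w}$.

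Several ingredients of our proof are borrowed. Deducing rigidity from linear statistics with vanishing fluctuations is the strategy of Ghosh and Peres \cite{GP}. Averaging over well-separated scales appears in \cite{CN,GGLL,HS}, and the test function $(1-\lambda/s)_+$ is the one used in \cite{D}. Combining convexity and Lipschitz bounds for spectral statistics with concentration of measure is familiar from Guionnet and Zeitouni \cite{GZ}. The form bound of Lemma \ref{Lemma: Form} is the estimate by which the operator is constructed in \cite{BV,RRV}, and we reprove it for completeness. What appears to be new is that this bound alone, through Ky Fan's principle \cite{F}, gives the near orthogonality of the gradients described above. This replaces all of the semigroup analysis. Apart from basic facts on quadratic forms and Brownian motion, the only result that we quote is the Gaussian isoperimetric inequality.

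\subsection{Open Problems}

The questions on tolerance and on the hard edge raised in \cite{GGLL} are not addressed here. Our argument suggests two others. First, it centers the linear statistics at their medians, which it never needs to compute.

\begin{problem}
Can the constants $m_n$ in Theorem \ref{Theorem: Main} be determined up to $o(1)$ by variational methods? The analogous expansion for the heat trace is obtained in \cite{GL2} from the Feynman-Kac formula.
\end{problem}

Second, the linear potential is borderline for our method, since the height and the mass of the gradient balance exactly.

\begin{problem}
Is the spectrum still number rigid when the potential $x$ is replaced by $x^\alpha$ with $0<\alpha<1$?
\end{problem}

\subsection{Organization}

Section \ref{Section: Setup} defines the operator and states the theorem. Section \ref{Section: Outline} derives the theorem from three lemmas. These lemmas and the form bound are proved in Section \ref{Section: Technical}.

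\section{Setup and Main Result}
\label{Section: Setup}

\subsection{Stochastic Airy Operator}

Fix $\beta>0$ and $w\in(-\infty,\infty]$, and put $\si:=2/\sqrt\beta$. Functions are real valued, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ refer to Lebesgue measure on $[0,\infty)$.

Let $\Om$ be the space of continuous paths $\om:[0,\infty)\to\R$ with $\om(0)=0$, equipped with the topology of locally uniform convergence and the Wiener measure $\PP$. For $M\in\mathbb N$, define the closed set
\[
\Om_M:=\big\{\om\in\Om:|\om(x)-\om(y)|\le M(1+x)^{1/4}\text{ for all }x,y\ge0\text{ with }|x-y|\le1\big\},
\]
and let $\Om_\infty:=\bigcup_M\Om_M$. By the reflection principle, the probability that $|\om-\om(k)|$ exceeds $k^{1/4}$ somewhere on $[k,k+2]$ is at most $2\mathrm e^{-\sqrt k/4}$. The Borel-Cantelli lemma then gives $\PP(\Om_\infty)=1$.

\begin{definition}
Let $\FC$ be the space of smooth compactly supported functions on $[0,\infty)$, required to vanish at $0$ if $w=\infty$. For $\phi\in\FC$ and $\om\in\Om$, set
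\begin{align*}
Q(\phi)&:=\|\phi'\|_2^2+\int_0^\infty x\,\phi(x)^2\dd x,\\
\cE_\om(\phi)&:=Q(\phi)+w\,\phi(0)^2-\si\int_0^\infty(\phi^2)'(x)\,\om(x)\dd x,
\end{align*}
where all terms containing $w$ are omitted, here and below, if $w=\infty$. Let $D$ be the completion of $\FC$ in the norm $\|\phi\|_*:=(Q(\phi)+\|\phi\|_2^2)^{1/2}$.
\end{definition}

The last term of $\cE_\om$ is the stochastic integral $\si\int\phi^2\dd\om$ after an integration by parts, so $\cE_\om$ is the usual form of the stochastic Airy operator. (The boundary term is written with the opposite sign in \cite{GGLL}. This makes no difference, since $w$ is arbitrary.) Every $\phi\in D$ is continuous and satisfies
\begin{equation}
\label{Equation: Sobolev}
\phi(x)^2=-2\int_x^\infty\phi\phi'\le2\|\phi\|_2\|\phi'\|_2\le\|\phi\|_*^2,\qquad x\ge0.
\end{equation}

\begin{lemma}[\cite{BV,RRV}]
\label{Lemma: Form}
For every $M\in\mathbb N$ there is a constant $K=K(M,\beta,w)\ge0$ such that
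\[
|\cE_\om(\phi)-Q(\phi)|\le\tfrac12\big(Q(\phi)+K\|\phi\|_2^2\big),\qquad\om\in\Om_M,\ \phi\in\FC.
\]
\end{lemma}

Lemma \ref{Lemma: Form} is proved in Section \ref{Section: Form}. It shows that, for $\om\in\Om_\infty$, the form $\cE_\om$ extends by continuity to a closed semibounded form on the deterministic domain $D$, and that
\begin{equation}
\label{Equation: Coercive}
Q(\phi)\le2\cE_\om(\phi)+K\|\phi\|_2^2,\qquad\om\in\Om_M,\ \phi\in D.
\end{equation}
By definition, $H_{\beta,w}$ is the self-adjoint operator associated with this form. Since $D$ embeds compactly in $L^2$, there is an orthonormal basis of eigenfunctions $\psi_1^\om,\psi_2^\om,\ldots\in D$, with eigenvalues $\La_1(\om)\le\La_2(\om)\le\cdots$ tending to infinity. The min-max principle states that
\begin{equation}
\label{Equation: Min-Max}
\La_k(\om)=\inf_{\substack{U\subset D\\ \dim U=k}}\ \max_{\substack{\phi\in U\\ \|\phi\|_2=1}}\cE_\om(\phi).
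\end{equation}
By density, one may restrict to subspaces $U\subset\FC$, for which the maximum is continuous in $\om$. Thus $\La_k$ is upper semicontinuous on $\Om_\infty$, and in particular measurable.

\subsection{Main Result}

For a Borel set $A\subset\R$, let $\mathcal N_A^\#$ be the set of integer-valued measures on $A$ that are finite on bounded sets. It carries the Borel $\si$-algebra of the topology generated by the maps $\mu\mapsto\int_Af\dd\mu$, with $f:\R\to\R$ continuous and compactly supported.

\begin{definition}
The eigenvalue point process of $H_{\beta,w}$ is $\Pi:=\sum_{k\ge1}\delta_{\La_k}$. For $n\in\mathbb N$, we define a test function and its linear statistic by
\[
f_n(\lambda):=\frac1n\sum_{j=1}^n\big(1-4^{-j}\lambda\big)_+,\qquad S_n:=\int_\R f_n\dd\Pi,
\]
where $u_+:=\max\{u,0\}$. The sum defining $S_n$ has finitely many nonzero terms. We let $m_n\in\R$ be a median of $S_n$.
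\end{definition}

\begin{theorem}
\label{Theorem: Main}
Let $\beta>0$ and $w\in(-\infty,\infty]$. Almost surely, for all Borel sets $B\subset\R$ that are bounded above,
\begin{equation}
\label{Equation: Main}
\Pi(B)=\lim_{n\to\infty}\left(m_n-\int_{B^c}f_n\dd\Pi\right).
\end{equation}
In particular, for each such $B$ there is a deterministic measurable map $F_B:\mathcal N^\#_{B^c}\to\R$ such that $\Pi(B)=F_B(\Pi|_{B^c})$ almost surely.
\end{theorem}

\begin{remark}
The last sentence is the main theorem of \cite{GGLL}. Formula \eqref{Equation: Main} holds along the full sequence, and neither the constants $m_n$ nor the exceptional null set depend on $B$.
\end{remark}

\section{Proof Outline}
\label{Section: Outline}

For $h\in L^2([0,\infty))$, we write $Ih(x):=\int_0^xh(y)\dd y$. Passing from $\om$ to $\om+Ih$ adds $\si h$ to the potential.

\subsection{Step 1 - A Sufficient Condition}

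We first reduce the theorem to a deterministic inequality.

\begin{lemma}
\label{Lemma: Condition}
Suppose that for every $M\in\mathbb N$ there is a constant $C_M$ such that
\begin{equation}
\label{Equation: Lipschitz}
|S_n(\om)-S_n(\tilde\om)|\le\frac{C_M}{\sqrt n}\,\|h\|_2
\end{equation}
for all $n\in\mathbb N$, $h\in L^2$ and $\om,\tilde\om\in\Om_M$ with $\tilde\om=\om+Ih$. Then Theorem \ref{Theorem: Main} holds.
\end{lemma}

Lemma \ref{Lemma: Condition} is proved in Section \ref{Section: Condition}. It contains the only probabilistic step of the argument.

\subsection{Step 2 - A Variational Inequality}

For $s\ge1$ and $\om\in\Om_\infty$, define the Riesz mean and the spectral density
\[
R_s(\om):=\sum_{k\ge1}\Big(1-\frac{\La_k(\om)}s\Big)_+,\qquad p_s^\om(x):=\sum_{k:\,\La_k(\om)\le s}\psi_k^\om(x)^2,
\]
so that $S_n=\frac1n\sum_{j=1}^nR_{4^j}$. The next lemma, proved in Section \ref{Section: Variational}, says that $R_s$ lies above its tangent planes. It spares us from having to differentiate eigenvalues.

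\begin{lemma}
\label{Lemma: Variational}
Let $s\ge1$, $h\in L^2$, and $\om,\tilde\om\in\Om_\infty$ with $\tilde\om=\om+Ih$. Then
\[
R_s(\om)-R_s(\tilde\om)\le\frac\si s\,\langle h,p_s^\om\rangle.
\]
\end{lemma}

\subsection{Step 3 - Density Estimates and Conclusion}

It remains to bound the height and the mass of $p_s^\om$. This is done in Section \ref{Section: Density}.

\begin{lemma}
\label{Lemma: Density}
Let $a:=K+2$, with $K$ as in Lemma \ref{Lemma: Form}. For all $\om\in\Om_M$ and $s\ge1$,
\[
\|p_s^\om\|_\infty\le2(as)^{1/2}\qquad\text{and}\qquad\|p_s^\om\|_1\le4(as)^{3/2}.
\]
\end{lemma}

We can now verify \eqref{Equation: Lipschitz}. Let $\om,\tilde\om\in\Om_M$ with $\tilde\om=\om+Ih$, and put $q_j:=4^{-j}p_{4^j}^\om$. Lemma \ref{Lemma: Density} gives, for $i\le j$,
\[
\langle q_i,q_j\rangle\le\|q_i\|_1\|q_j\|_\infty\le\big(4a^{3/2}2^i\big)\big(2a^{1/2}2^{-j}\big)=8a^2\,2^{-|i-j|}.
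\]
Since $\sum_{d\in\mathbb Z}2^{-|d|}=3$, it follows that $\|q_1+\dots+q_n\|_2^2\le24a^2n$. By Lemma \ref{Lemma: Variational} and the Cauchy-Schwarz inequality,
\[
S_n(\om)-S_n(\tilde\om)\le\frac\si n\,\langle h,q_1+\dots+q_n\rangle\le\frac{5\si a}{\sqrt n}\,\|h\|_2.
\]
Exchanging $\om$ and $\tilde\om$ and replacing $h$ by $-h$, we obtain \eqref{Equation: Lipschitz} with $C_M=5\si a$. Theorem \ref{Theorem: Main} now follows from Lemma \ref{Lemma: Condition}.

\section{Technical Results}
\label{Section: Technical}

\subsection{Proof of Lemma \ref{Lemma: Form}}
\label{Section: Form}

Let $\bar\om$ be the piecewise linear function that agrees with $\om\in\Om_M$ at the integers. Both $|\bar\om'(x)|$ and $|\om(x)-\bar\om(x)|$ are at most $M(1+x)^{1/4}$ for noninteger $x$. Since $\bar\om(0)=0$, integration by parts gives
\[
\cE_\om(\phi)-Q(\phi)=w\,\phi(0)^2+\si\int_0^\infty\phi^2\,\bar\om'-2\si\int_0^\infty\phi\phi'\,(\om-\bar\om).
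\]
We bound the first term by $2|w|\|\phi\|_2\|\phi'\|_2$ using \eqref{Equation: Sobolev}, and apply $2uv\le\frac14u^2+4v^2$ to the first and third terms. This yields
\[
|\cE_\om(\phi)-Q(\phi)|\le\tfrac12\|\phi'\|_2^2+\int_0^\infty\Big(4w^2+\si M(1+x)^{1/4}+4\si^2M^2(1+x)^{1/2}\Big)\phi(x)^2\dd x.
\]
The expression in the large parentheses grows sublinearly, so it is at most $(x+K)/2$ for some $K=K(M,\beta,w)$. \qed

\subsection{Proof of Lemma \ref{Lemma: Condition}}
\label{Section: Condition}

Let $\Phi$ be the standard normal distribution function. We use the Gaussian isoperimetric inequality for Wiener measure in the following form; see also \cite[Section 4.3]{Bog}.

\begin{theorem}[\cite{Bor,ST}]
\label{Theorem: Borell}
Let $A,A'\subset\Om$ be Borel sets, $b\in\R$, and $r\ge0$. Suppose that $\PP(A)\ge\Phi(b)$, and that $A'$ contains no path $\om+Ih$ with $\om\in A$ and $\|h\|_2\le r$. Then $\PP(A')\le1-\Phi(b+r)$.
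\end{theorem}

Take $M$ large enough that $\PP(\Om_M)\ge3/4$. Put $r_n:=1+n^{1/4}$ and $\varepsilon_n:=C_Mr_n/\sqrt n$, and consider
\[
A:=\Om_M\cap\{S_n\le m_n\},\qquad A':=\Om_M\cap\{S_n>m_n+\varepsilon_n\}.
\]
As $m_n$ is a median, $\PP(A)\ge1/4>\Phi(-1)$. By \eqref{Equation: Lipschitz}, Theorem \ref{Theorem: Borell} applies with $b=-1$ and $r=r_n$, so $\PP(A')\le1-\Phi(n^{1/4})$. The same argument applies to $-S_n$, and therefore
\[
\PP\big(\Om_M\cap\{|S_n-m_n|>\varepsilon_n\}\big)\le2\big(1-\Phi(n^{1/4})\big)\le\mathrm e^{-\sqrt n/2}.
\]
This is summable and $\varepsilon_n\to0$, so $S_n-m_n\to0$ almost surely on $\Om_M$. Letting $M\to\infty$, we conclude that $S_n-m_n\to0$ almost surely.

Fix a path in $\Om_\infty$ for which this convergence holds, and let $B$ be a Borel set that is bounded above. Then
\[
\Pi(B)-\left(m_n-\int_{B^c}f_n\dd\Pi\right)=(S_n-m_n)+\int_B(1-f_n)\dd\Pi.
\]
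The last integral tends to zero, because $B$ contains finitely many eigenvalues and $|1-f_n(\lambda)|\le|\lambda|/(3n)$ for every $\lambda\in\R$. This proves \eqref{Equation: Main}.

Finally, $f_n$ is an increasing limit of nonnegative continuous functions with compact support, so $\mu\mapsto\int_{B^c}f_n\dd\mu\in[0,\infty]$ is measurable on $\mathcal N^\#_{B^c}$. We may thus define $F_B(\mu)$ to be $\lim_n(m_n-\int_{B^c}f_n\dd\mu)$ if this limit exists in $\R$, and $0$ otherwise. \qed

\subsection{Proof of Lemma \ref{Lemma: Variational}}
\label{Section: Variational}

For $\phi\in\FC$, integration by parts gives
\begin{equation}
\label{Equation: Shift}
\cE_{\tilde\om}(\phi)=\cE_\om(\phi)+\si\langle h,\phi^2\rangle.
\end{equation}
By \eqref{Equation: Sobolev}, the map $\phi\mapsto\phi^2$ is continuous from $D$ to $L^2$, so \eqref{Equation: Shift} holds for all $\phi\in D$.

Let $N$ be the number of indices $k$ with $\La_k(\om)\le s$. If $N=0$, then $R_s(\om)$ and $p_s^\om$ vanish, and the claim is trivial. Otherwise, restrict the form $\cE_{\tilde\om}$ to the span of the orthonormal functions $\psi_1^\om,\dots,\psi_N^\om$. By \eqref{Equation: Min-Max}, the $k$th smallest eigenvalue of this restriction is at least $\La_k(\tilde\om)$. Taking the trace gives Ky Fan's inequality, which we combine with \eqref{Equation: Shift}:
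\[
\sum_{k=1}^N\La_k(\tilde\om)\le\sum_{k=1}^N\cE_{\tilde\om}(\psi_k^\om)=\sum_{k=1}^N\La_k(\om)+\si\langle h,p_s^\om\rangle.
\]
Consequently,
\[
R_s(\tilde\om)\ge\sum_{k=1}^N\Big(1-\frac{\La_k(\tilde\om)}s\Big)\ge R_s(\om)-\frac\si s\,\langle h,p_s^\om\rangle.\eqno\qedsymbol
\]

\subsection{Proof of Lemma \ref{Lemma: Density}}
\label{Section: Density}

We drop $\om$ from the notation and write $L:=as\ge2s+K$. Let $\La_1,\dots,\La_N$ be the eigenvalues that are at most $s$, so that $\|p_s\|_1=N$. Every $\phi$ in the span of $\psi_1,\dots,\psi_N$ satisfies $\cE(\phi)\le s\|\phi\|_2^2$. Hence, by \eqref{Equation: Coercive},
\begin{equation}
\label{Equation: Low Energy}
\|\phi'\|_2^2+\int_0^\infty x\,\phi(x)^2\dd x\le L\|\phi\|_2^2.
\end{equation}

For the first bound, fix $y\ge0$ and take $\phi=\sum_{k=1}^N\psi_k(y)\psi_k$. Then $\phi(y)=\|\phi\|_2^2=p_s(y)$, so \eqref{Equation: Sobolev} and \eqref{Equation: Low Energy} give
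\[
p_s(y)^2=\phi(y)^2\le2\|\phi\|_2\|\phi'\|_2\le2L^{1/2}p_s(y).
\]
Thus $\|p_s\|_\infty\le2L^{1/2}$.

For the second bound, sum \eqref{Equation: Low Energy} over $\phi=\psi_1,\dots,\psi_N$ to get $\int_0^\infty x\,p_s(x)\dd x\le LN$. Together with the first bound, this gives
\[
LN\le\int_0^\infty(2L-x)\,p_s(x)\dd x\le2L^{1/2}\int_0^{2L}(2L-x)\dd x=4L^{5/2}.
\]
Thus $\|p_s\|_1=N\le4L^{3/2}$. \qed

\end{document}
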